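\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{{\textstyle\bigwedge}^2}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{$h$--cobordisms between 4--manifolds\\ with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the smooth and the topological $h$--cobordisms from a compact
oriented 4--manifold to itself, for any fundamental group, in terms of bordism
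and of Seifert forms over the intersection form. If the universal cover is not
spin, homeomorphic $h$--cobordisms turn out to be diffeomorphic. For closed
manifolds with 2--dimensional fundamental group satisfying the Farrell--Jones
conjectures we make the classification explicit.
\end{abstract}

Kreck \cite{K2} showed that the $h$--cobordisms between two closed
1--connected 4--manifolds correspond bijectively to the isometries of their
intersection forms. This note extends the classification to all fundamental
groups. The terms in the main result are explained directly after it.

\begin{thm}\label{main}
Let $M$ be a compact connected oriented 4--manifold, smooth or topological,
with any fundamental group and any boundary. Let $V\subset\pi_2(M)$ be a
submodule on which $w_2$ vanishes, and let $B$ be the associated normal type.
There is an exact sequence of groups
\[
\Omega_6(B)\xrightarrow{\ \rho\ }\cS(V)\longrightarrow\cH(M;B)
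\xrightarrow{\ \beta\ }\Omega_5(B),
\]
where $\cH(M;B)$ is the group of $h$--cobordisms over $B$ from $M$ to itself
and $\cS(V)$ is the group of nonsingular Seifert forms over $V$. The
$h$--cobordism given by a form $(F,\partial,\psi)$ acts on $\pi_2(M)$ by
$a\mapsto a-\partial x$, where $x\in F$ is defined by
$\psi(x,y)=\lambda(a,\partial y)$ for all $y\in F$.
\end{thm}

We write $\pi=\pi_1(M)$, $\Lambda=\Z\pi$, $A=\pi_2(M)$ and $N=M\times I$.
The intersection form is $\lambda\colon A\times A\to\Lambda$. Attach 3--cells
to $M$ along $V$ and then kill all homotopy groups above degree 2. This gives
a map $c\colon M\to Q$ with $\pi_2(Q)=A/V$, and $w_2(M)$ extends uniquely to
a class $w\in H^2(Q;\Z/2)$. The \emph{normal type} $B$ is the homotopy
pullback of $Q\to K(\Z/2,2)\leftarrow BSO$, with $BSTop$ in the topological
case. We fix a normal $B$--structure on $M$ over $c$. For
$V=\ker(w\colon A\to\Z/2)$ we get the normal 1--type of \cite{K1}, and for
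$V=0$ the normal 2--type.

An element of $\cH(M;B)$ is an $h$--cobordism $W$ with
$\partial W=\partial N$ and a $B$--structure extending the product structure
on $\partial N$, up to isomorphism rel.\ boundary. For the normal 1--type the
existence of such a structure is a condition on fundamental groups and
(twisted) spin structures only. The product is stacking, and
$\beta(W)=[W\cup_\partial-N]$. Since $h$--cobordisms of dimension 5 are
invertible (see below), those from $M$ to another manifold, if there are any,
are permuted freely and transitively by those from $M$ to itself.

A \emph{Seifert form} over $V$ consists of a free $\Lambda$--module $F$ with a
finite basis, a homomorphism $\partial\colon F\to V$ and a sesquilinear form
$\psi$ on $F$ with
\begin{equation}\label{seif}
\psi(x,y)+\overline{\psi(y,x)}=\lambda(\partial x,\partial y).
\end{equation}
An \emph{enlargement} of it is an extension to
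$F\oplus\Lambda e\oplus\Lambda f$ with $\partial f=0$,
$\psi(f,F\oplus\Lambda f)=0$ and $\psi(f,e)=1$. The set $\cS(V)$ consists of
the Seifert forms with nonsingular $\psi$, modulo simple isomorphism and
enlargement. The product is the form on $F\oplus F'$ which extends the given
ones and has $\psi(F',F)=0$. If $\pi$ has elements of order two, Seifert forms
also carry a quadratic refinement, which is defined before the proof.
Otherwise $\cS(V)$ depends only on $\pi$, $V$ and $\lambda|V$.

The first application compares the two categories.

\begin{thm}\label{smooth}
{\rm(a)} Let $W$ be a compact connected oriented smooth 5--manifold. Suppose
that its universal cover is not spin, or that $H_2(\pi_1(W);\Z/2)=0$. Then
every smooth manifold homeomorphic to $W$ rel.\ boundary is diffeomorphic to
$W$ rel.\ boundary.

{\rm(b)} Let $M_0$ and $M_1$ be compact connected oriented smooth 4--manifolds
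whose universal covers are not spin. For each topological $h$--cobordism
between them there is a smooth one which has the same Whitehead torsion and
induces the same maps on $\pi_1$ and $\pi_2$.
\end{thm}

The second application concerns groups with the following property.
\begin{itemize}
\item[$(*)$] There is a finite $K(\pi,1)$ of dimension at most 2,
$\Wh(\pi)=0$, and assembly gives isomorphisms
$L_4(\Lambda)\cong\Z\oplus H_2(\pi;\Z/2)$,
$L_5(\Lambda)\cong H_1(\pi;\Z)$ and
$L_6(\Lambda)\cong\Z/2\oplus H_2(\pi;\Z)$.
\end{itemize}
Given the first condition, the others follow from the Farrell--Jones
conjectures. In particular $(*)$ holds for finitely generated free groups and
for the groups of closed aspherical surfaces \cite{BL}.

If $M$ is closed and $\pi$ satisfies $(*)$, the radical of $\lambda$ is
$D=H^2(\pi;\Lambda)$, and $A/D$ is finitely generated and stably free with
nonsingular form \cite[Sections 3 and 4]{HKT}. The group $A\otimes_\Lambda\Z/2$
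is the kernel of $H_2(M;\Z/2)\to H_2(\pi;\Z/2)$. By the Wu formula it contains
the Poincar\'e dual $\omega$ of $w_2(M)$. An \emph{isometry} between two such
manifolds is an isomorphism on $\pi_1$ together with a compatible isomorphism
on $\pi_2$ preserving $\lambda$. We call it \emph{admissible} if it preserves
$\omega$ and agrees on $D$ with the map induced by the isomorphism on $\pi_1$.
A \emph{based} $h$--cobordism is one with a homotopy class of paths joining
the base points. It clearly induces an admissible isometry. We put
$\epsilon=w(A)\subset\Z/2$, and a subscript $\pi$ denotes coinvariants.

\begin{thm}\label{two}
Let $M=M_0$ and $M_1$ be closed connected oriented topological 4--manifolds
with equal Kirby--Siebenmann invariants, and let $\pi$ satisfy $(*)$. Every
admissible isometry is induced by a based topological $h$--cobordism. The
homeomorphism classes rel.\ boundary of those inducing a given isometry are
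permuted freely and transitively by a group $T$, and there is an exact sequence
\[
(\ext D)_\pi\longrightarrow T\longrightarrow
\frac{H^1(\pi;\Z/2)}{w_*H^1(\pi;A)}\oplus H_1(\pi;\epsilon)\longrightarrow0 .
\]
The kernel of the first map is annihilated by 2, and has at most two elements
if $\pi$ has one end.

If the $M_i$ are smooth and $\epsilon\ne0$, the same holds for smooth
$h$--cobordisms up to diffeomorphism, with the summand $H_1(\pi;\epsilon)$
omitted.
\end{thm}

\begin{cor}
For closed connected oriented smooth non-spin 4--manifolds with free
fundamental group, the based smooth $h$--cobordisms correspond bijectively to
the isometries.

If $\pi$ is free or the group of a closed aspherical surface, and
$b=\dim H_1(\pi;\Z/2)$, then the topological group $T$ has order $2^b$, except
for surface groups with $\epsilon\neq0$. In that case it has order $4^b$, and
the smooth group has order $2^b$.
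\end{cor}

Indeed, for a free group $D=0$, every isometry is admissible, and $w_*$ is onto
if $\epsilon\ne0$. For a surface group $D$ is infinite cyclic and
$H^1(\pi;A/D)=0$. For $\pi=1$ there is no obstruction to smoothing an
$h$--cobordism, so Theorems \ref{two} and \ref{smooth}(a) give Kreck's theorem
in both categories.

As Kreck points out, his theorem also follows from work of Lawson \cite{La}.
Goh \cite{Go} has extended it to 1--connected manifolds with boundary. Their
mapping class groups were computed by Orson and Powell \cite{OP}, and an
exterior square already occurs there. Hambleton and Kreck \cite{HK} placed the
group of $h$--cobordisms of a closed manifold in a braid with groups of
homotopy equivalences, and determined it up to extension when $\pi$ has odd
order. Pamuk \cite{P1,P2} applied this braid to self equivalences for free
groups and surface groups. Stong and Wang \cite{SW} found the topological answer
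for $\pi=\Z$. The existence part of Theorem \ref{two} refines the theorem of
Hambleton, Kreck and Teichner \cite{HKT}, whose construction controls the
induced map on $A/D$, and we use their method for it.

Orson, Powell and Randal-Williams \cite{OPR} proved Theorem \ref{smooth}(a)
for cylinders, in the language of pseudo-isotopies, under conditions on
$H_1(\pi)$ and on the assembly map. They also showed that it is false without
any hypothesis. Galvin \cite{Ga} and Kupers and Powell \cite{KP} obtained
smooth $h$--cobordisms from topological ones for certain groups, and in the
presence of a summand $S^2\times S^2$. In the non-spin case Theorem
\ref{smooth} needs no condition on $\pi$ and no stabilization.

Like Kreck, we study a 6--dimensional bordism between two $h$--cobordisms. We
present it by a link of 2--spheres in $N$ and work out the moves on its
linking matrix. The relation defining $\cS(V)$ is modelled on
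$S$--equivalence in knot theory \cite{Le}, and the construction is akin to
Sharpe's surgery theory for manifolds with boundary \cite{Sh}. The quadratic
refinement records the Freedman--Quinn invariant \cite[Chapter 10]{FQ}, which
Cha \cite{C} has used to detect mapping classes. For a single sphere, the Lemma
below is a case of the isotopy classification in \cite{KST}.

\bigskip

We treat both categories at once. Handle theory and the $s$--cobordism theorem
are used only for cobordisms of dimensions 6 and 7, where they hold
topologically \cite{KS}. If $M$ is topological we smooth the complement of a
point $p$ \cite[8.2]{FQ}, and links are understood to be smooth and disjoint
from $p\times I$. Nothing is lost by this. The attaching map of a topological
3--handle can be isotoped off $p\times I$, and then to a smooth embedding
because $H^3(S^2;\Z/2)=0$ \cite{KS}.

A \emph{link} $L$ is a finite family of disjoint embedded oriented 2--spheres
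in the interior of $N$, with base paths, whose classes lie in $V$. Their normal
bundles are trivial, and the framings are unique since $\pi_2(SO(3))=0$. Let
$Y_L$ be the trace of surgery on $L$, a bordism rel.\ boundary from $N$ to a
manifold $W_L$. The fibre of $B$ over $BSO$ or $BSTop$ has $\pi_3=0$, and its
$\pi_2$ injects into $\pi_2(B)=A/V$. Hence the $B$--structure of $N$ extends
uniquely over $Y_L$.

The module $F=H_3(Y_L,N;\Lambda)=\pi_3(Y_L,N)$ is based by the handles and has
a boundary map $\partial\colon F\to V$. For $x\in F$ let $x_t$ be the
corresponding class in $H_3(Y_L,M\times t;\Lambda)$. Since $M\times0$ and
$M\times1$ are disjoint, we can define $\psi(x,y)=x_1\cdot y_0\in\Lambda$.
Moving the two boundaries past each other in a collar gives
$x_1\cdot y_0-x_0\cdot y_1=\lambda(\partial x,\partial y)$, with the
appropriate orientation of $Y_L$. Intersections of 3--cycles are
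skew-hermitian, so this is (\ref{seif}).

We now define the refinement. Wall's self-intersection number gives a map
\[
\mu\colon\pi_3(N\times I)\to\Lambda/\langle1,\ g+g^{-1}\rangle ,
\]
where we divide by the additive subgroup generated by the elements shown.
Any two cycles in $N$ can be moved to different levels. So $\mu$ is additive,
and classes from $\pi_3(N)$ do not contribute to any of the intersection
numbers below. Let $R$ be the cokernel of $\mu$. A \emph{quadratic refinement}
of a skew-hermitian form $b$ is a function $\nu$ with values in $R$ such that
\[
\nu(x+y)=\nu(x)+\nu(y)+b(x,y),\quad \nu(rx)=r\nu(x)\bar r,\quad
\nu(x)-\overline{\nu(x)}=b(x,x).
\]
Fix a reference link $L^0$, with form $(F^0,\partial^0,\psi^0)$, such that
$\partial^0$ is onto $V$. If necessary we allow countably many components and
work with finite sublinks. For any link $L$, a pair
$(x,z)\in F\times_VF^0$ determines a class $x-z$ in
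$\pi_3(Y_L\cup_N-Y_{L^0})$, uniquely modulo $\pi_3(N)$. Its self-intersection
$\nu(x,z)\in R$ is a quadratic refinement of the skew-hermitian form
$\psi-\psi^0$ on $F\times_VF^0$. The restriction $\nu^0$ of $\nu$ to
$0\times\ker\partial^0$ does not depend on $L$.

From now on a Seifert form includes a quadratic refinement $\nu$ of
$\psi-\psi^0$ on $F\times_VF^0$ which extends $\nu^0$. Isomorphisms,
enlargements and products are to respect the given refinements, and in an
enlargement we require $\nu(f,0)=0$. If $\pi$ has no element of order two, then
$r\mapsto r-\bar r$ identifies $R$ with the skew elements of $\Lambda$. In that
case $\nu$ exists uniquely and can be ignored. We write $s(L)$ for the Seifert
form of $L$. Apart from its basis it depends only on the pair $(Y_L,N)$.

\begin{lem}
Every Seifert form, singular or not, is the form of a link, and the link is
unique up to isotopy. A link realizing the restriction to a part of the basis
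extends to a link realizing the whole form.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the basis and choose $z_i\in F^0$ with
$\partial^0z_i=\partial e_i$. The form is determined by the classes
$\partial e_i$, the elements $\psi(e_i,e_j)$ for $i<j$ and the elements
$\nu(e_i,z_i)$. Indeed, the latter determine $\psi(e_i,e_i)$, and
$F\times_VF^0$ is generated by the $(e_i,z_i)$ and $0\times\ker\partial^0$.

Let $L$ and $L'$ be links with classes $\partial e_i$, and let
$H_i\colon S^2\times I\to N\times I$ be generic tracks of homotopies from $L_i$
to $L_i'$ respecting the base paths. Insert $N\times I$ as a collar into
$Y_{L'}$. The $i$th basis element is then represented by the union of a core and
$H_i$, which is an immersed disc with boundary $L_i$. Comparing with the
disjoint embedded cores in $Y_L$ we obtain, for $i\neq j$,
\begin{equation}\label{track}
\psi_{L'}(e_i,e_j)-\psi_L(e_i,e_j)=H_i\cdot H_j,\qquad
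\nu_{L'}(e_i,z_i)-\nu_L(e_i,z_i)=\mu(H_i).
\end{equation}
Pushing a finger of $L_i$ along a suitable path and across $L_j$, where $j=i$
is allowed, gives a track with one double point of prescribed sign and group
element. So we can start from any link with the right classes and reach the
required values. Only the new components need to be moved, which gives the last
assertion.

If $s(L)=s(L')$, the right hand sides in (\ref{track}) vanish. After adding
elements of $\pi_3(N)$ and local double points to the $H_i$, their
self-intersections vanish in $\Lambda/\langle g+g^{-1}\rangle$. The Whitney
trick in dimension 6 now gives a concordance from $L$ to $L'$. In codimension 3
concordant smooth embeddings are ambient isotopic \cite{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider pairs $(W,Y)$, where $W$ represents an element of $\cH(M;B)$ and $Y$
is a $B$--bordism rel.\ boundary from $N$ to $W$. Call $(W,Y)$ and $(W',Y')$
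equivalent if $Y\cup-Y'$ is zero in $\Omega_6(B)$ for some isomorphism
$W\cong W'$ of $B$--manifolds rel.\ boundary. The classes form a monoid $\cG$
under stacking. With $\rho(E)=(N,(N\times I)\sqcup E)$, the sequence
\[
\Omega_6(B)\to\cG\to\cH(M;B)\to\Omega_5(B)
\]
is exact by construction.

Its terms are groups. For any $h$--cobordism $W$ starting at $M$, the product
$W\times I$ is an $h$--cobordism rel.\ boundary from $N$ to $W\cup-W$. Glue on
an $h$--cobordism of opposite torsion which is a product over the first copy of
$W$. The $s$--cobordism theorem then gives $N\cong W\cup W'$ for an
$h$--cobordism $W'$. A $B$--structure on $W$ is determined up to homotopy by its
restriction to the lower end and the sides, so we may arrange that the
structure of $N$ restricts to the given one. Thus all elements of $\cH(M;B)$
have right inverses, and by exactness so do those of $\cG$. It remains to
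identify $\cG$ with $\cS(V)$.

\step{Nonsingular forms give $h$--cobordisms.}
The manifold $Y_L$ is built from either end with 3--handles only. So
$\pi_1(W_L)=\pi$, and the pairs $(Y_L,M\times1)$ and $(Y_L,W_L)$ have homology
over $\Lambda$ only in degree 3, where it is $F$ and $F^*$. The map between
them is the adjoint of $\psi$. Hence $\psi$ is nonsingular exactly if
$H_*(W_L,M\times1;\Lambda)=0$. By duality this means that $W_L$ is an
$h$--cobordism.

For $a\in A$ the class $a\times I\in H_3(Y_L,W_L;\Lambda)=F^*$ is the functional
$y\mapsto\lambda(a,\partial y)$. It therefore equals $x_1$, with $x$ as in the
theorem. Taking boundaries shows that $a\times0$ is homologous to
$(a-\partial x)\times1$ in $W_L$, which is the asserted formula. The same
argument applies to $a\in H_2(M)$ with coefficients in any $\Lambda$--module.

\step{The effect of a surgery on $Y_L$.}
Let $K$ be an embedded 2--sphere in the interior of $Y_L$ which is
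null-homotopic in $B$. The $B$--structure extends over the trace of surgery on
$K$. By general position $K$ can be isotoped off the cocores, and then into a
level of the collar $N\times I$ and away from $L\times I$. Its class lies in
$V$. Surgery on $K$ turns the collar into $Y_K\cup_{W_K}-Y_K$. The second handle
here is attached along the belt sphere of the first, which is isotopic to a
meridian $m$ of $K$. So the surgery turns $Y_L$ into $Y_{L\cup K\cup m}$.

Let $e$ and $f$ be the basis elements belonging to $K$ and $m$. The core of the
handle on $m$ and a meridian disc form an embedded 3--sphere representing $f$.
It misses the cores belonging to $L$ and meets the core belonging to $K$ once.
Thus, with a suitable orientation and base path for $m$, the form
$s(L\cup K\cup m)$ is an enlargement of $s(L)$. Every enlargement arises in this
way. Indeed, it is determined by its restriction to $F\oplus\Lambda e$, and by
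the Lemma this restriction is $s(L\cup K)$ for some $K$.

\step{The map $\cS(V)\to\cG$.}
We send $s(L)$ to $(W_L,Y_L)$. By the Lemma this is well defined on based
forms, and we have just seen that it is unchanged by enlargement. Suppose that
two forms are related by a simple isomorphism. After enlarging both by
orthogonal hyperbolic summands with $\partial=0$, the isomorphism becomes a
product of elementary matrices and of diagonal matrices with entries $\pm g$.
These are realized by handle slides and by changes of orientations and base
paths, none of which alters $(Y_L,N)$. So the map is well defined. If $L$ lies
below $L'$ in $M\times I$, then $y_1\cdot x_0=0$ for $x\in F$ and $y\in F'$.
Hence stacking corresponds to the product of forms.

\step{Surjectivity.}
Let $X$ be a compact $B$--manifold of dimension 6 or 7 with $N$ in its
boundary. The map $N\to B$ is 2--connected. By $B$--surgeries in the interior
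we make $X$ connected with fundamental group $\pi$. The module $\pi_2(X,N)$ is
then finitely generated, and its generators lift to the kernel of
$\pi_2(X)\to\pi_2(B)$. Surgery on these lifts makes $(X,N)$ 2--connected.

Apply this to the bordism $Y$ of a pair $(W,Y)$. Since $W$ is an
$h$--cobordism, $(Y,W)$ is 2--connected too. By duality $H_*(Y,N;\Lambda)$ is
concentrated in degree 3 and stably free. After connected sum with copies of
$S^3\times S^3$ it has a basis for which the torsion of $(Y,N)$ vanishes. The
handle trading and cancellation in the proof of the $s$--cobordism theorem then
leave only 3--handles. Their attaching spheres die in $B$, so $Y=Y_L$ for a
link $L$.

\step{Injectivity.}
Suppose that $L$ and $L'$ give the same element of $\cG$, and let $X$ be a
$B$--bordism rel.\ boundary from $Y_L$ to $Y_{L'}$. We make $(X,N)$
2--connected as above. Then $(X,Y_L)$ and $(X,Y_{L'})$ are 2--connected, so the
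7--dimensional cobordism $X$ has a decomposition with handles of index 3 and 4
only. Its middle level arises from $Y_L$, and also from $Y_{L'}$, by surgeries
on 2--spheres which are null-homotopic in $B$. Therefore iterated enlargements
of $s(L)$ and $s(L')$ are isomorphic. The isomorphism is simple, as the two
bases come from handle decompositions of the same pair.
\end{proof}

For the other two theorems we evaluate the sequence in a special case. We use
the following result \cite[Theorem 4 and Proposition 8]{K1}, in the form
explained in \cite[Section 2]{HKT}.
\begin{itemize}
\item[(K)] Let $\Wh(\pi)=0$. Let $Z$ be a $B$--bordism rel.\ boundary between
4--manifolds of equal Euler characteristic. Assume that their maps to $B$ are
2--connected and that the intersection and self-intersection forms vanish on
the kernels in $\pi_2$. Then there is an obstruction $\theta(Z)\in L_5(\Lambda)$
which vanishes exactly if $Z$ is $B$--bordant rel.\ boundary to an
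$h$--cobordism. Gluing a degree one normal map over the cylinder to one end of
$Z$ changes $\theta(Z)$ by its Wall obstruction.
\end{itemize}
In an oriented 4--manifold the self-intersection form on such a kernel is
determined by $\lambda$. For a closed topological $n$--manifold $E$ over a
space, $\ks(E)$ denotes the image in $H_{n-4}(\,\cdot\,;\Z/2)$ of the Poincar\'e
dual of its Kirby--Siebenmann class. It is a bordism invariant.

\begin{prop}
We work in the topological category. Suppose that $\pi$ satisfies $(*)$, that
$V$ lies in the radical of $\lambda$ and that $P=A/V$ is projective.

{\rm(a)} There is an exact sequence
\[
0\to(\ext V)_\pi\to\cH(M;B)\xrightarrow{\ \beta\ }
\Omega_5(B)=H_1(\pi;\Z)\oplus H_1(\pi;\epsilon).
\]
The image of $\beta$ is a complement of the first summand. On the second
summand $\ks$ is the inclusion into $H_1(\pi;\Z/2)$.

{\rm(b)} Let $V=0$, and let $\epsilon\neq0$ or $\pi=1$. Then
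$\ks\colon\ker\rho\to H_2(Q;\Z/2)$ is onto.
\end{prop}

\begin{proof}
\emph{The group $\cS(V)$.}
Here $\pi$ is torsion free and $\Wh(\pi)=0$, so refinements and bases play no
role. All Seifert forms are skew-hermitian and the product is orthogonal sum.
Let $h(u,v)$ be the hyperbolic plane with $\psi(f,e)=1$, $\partial e=u$ and
$\partial f=v$. It is an enlargement of zero if $v=0$. The change of basis to
$(e+e',f)$, $(e',f'-f)$ gives $h(u,v)+h(u',v)=h(u+u',v)$ in $\cS(V)$. The
changes to $(f,-e)$, $(e,f-e)$ and $(ge,gf)$ give $h(u,v)=h(v,-u)$, $h(v,v)=0$
and $h(gu,gv)=h(u,v)$. So $h$ is a homomorphism $(\ext V)_\pi\to\cS(V)$. For any
nonsingular form, $(F,\partial,\psi)\oplus(F,0,-\psi)$ is a sum of planes
$h(u,v)$. Thus the images of $h$ and $\cS(0)$ generate $\cS(V)$.

For $F$ free, $x\wedge y\mapsto x\otimes y-y\otimes x$ identifies
$(\ext F)_\pi$ with the antisymmetric elements of $(F\otimes F)_\pi$, that is,
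with the skew-hermitian forms on $F^*$. One checks this on a $\Z$--basis, using
that $\pi$ has no element of order two. Applying $\ext\partial$ to $\psi^{-1}$
gives an additive invariant in $(\ext V)_\pi$, which is $\pm u\wedge v$ on
$h(u,v)$. It is defined on $\cS(V)$, because an enlargement is isomorphic to
the orthogonal sum with some $h(u,0)$. Together with the map forgetting
$\partial$, it shows that
\[
\cS(V)=(\ext V)_\pi\oplus\cS(0).
\]
The map $L_6(\Lambda)\to\cS(0)$ is onto and kills the Arf summand $\Z/2$. Its
kernel is torsion, since the symmetrization $L_6(\Lambda)\to L^6(\Lambda)$
factors through it and is an isomorphism modulo 8--torsion \cite{R}. As
$H_2(\pi;\Z)$ is torsion free, $\cS(0)=H_2(\pi;\Z)$.

\step{The bordism groups.}
The universal cover $\widetilde B$ lies over $K=K(P,2)$, and $P$ is free
abelian. We use the spectral sequence
$H_p(K;\Omega_q^{TopSpin})\Rightarrow\Omega_{p+q}(\widetilde B)$. The
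coefficients for $q=0,\dots,5$ are $\Z,\Z/2,\Z/2,0,\Z,0$, with the
$E_8$--manifold as generator for $q=4$. The differentials $d_2$ leaving the rows
$q=0,1$ are dual to $Sq^2+w$, preceded by reduction mod 2 for $q=0$ \cite{T}.

The operator $Sq^2+w$ is exact in positive degrees. To see this we may pass to
summands of finite rank, so that the cohomology is $\Z/2[x_1,\dots,x_n]$ with
$w=0$ or $w=x_1$. The complex is then a tensor product of complexes
$x^k\mapsto kx^{k+1}$ and $x^k\mapsto(k+1)x^{k+1}$, for which the claim is clear.
It follows that $\Omega_3(\widetilde B)=\Omega_5(\widetilde B)=0$ and that there
is an exact sequence of $\Lambda$--modules
\[
0\to C\to\Omega_4(\widetilde B)\to H_4(K)=\Gamma(P)\to P/2P
\xrightarrow{\ w\ }\epsilon\to0 .
\]
Here $\Gamma$ is Whitehead's functor, and $C$, the part of filtration 2, is an
extension of $\epsilon$ by $\Z[E_8]$. If $\epsilon\ne0$, map $\CP^2$ and its
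non-smoothable partner $*\CP^2$ to $K$ by the same element of $P$ with $w\neq0$.
Their difference lies in $C$ and has signature zero and $\ks=1$. Hence in all
cases $C=\Z\oplus\epsilon$ is detected by the signature and $\ks$, and $\pi$
acts trivially on it.

Since $\pi$ is torsion free, $\Gamma$ takes free $\Lambda$--modules to free
ones, so $\Gamma(P)$ is projective. Also $H_i(\pi;P/2P)=0$ for $i>0$. The
quotient $J=\Omega_4(\widetilde B)/C$ therefore has
$H_i(\pi;J)=H_{i+2}(\pi;\epsilon)=0$ for $i>0$, so that
$H_i(\pi;\Omega_4(\widetilde B))=H_i(\pi;C)$ for $i>0$. The spectral sequence
$H_p(\pi;\Omega_q(\widetilde B))\Rightarrow\Omega_{p+q}(B)$ has three columns.
It gives $\Omega_5(B)=H_1(\pi;C)$ and an exact sequence
\begin{equation}\label{six}
\Omega_6(\widetilde B)\to\Omega_6(B)\to
H_2(\pi;C)=H_2(\pi;\Z)\oplus H_2(\pi;\epsilon)\to0 .
\end{equation}
By naturality, $\ks$ with values in $H_i(\pi;\Z/2)$ is induced on $H_i(\pi;C)$
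by the coefficient map $\ks\colon C\to\Z/2$.

\step{Proof of {\rm(a)}.}
The class $y\in H_1(\pi;\Z)\subset\Omega_5(B)$ is represented by the normal map
over $N$ obtained by summing with $S^1\times E_8$ along a loop. Its Wall
obstruction is $y\in L_5(\Lambda)$. By (K), each coset of $H_1(\pi;\Z)$
therefore contains an element of the image of $\beta$, and the only such element
of $H_1(\pi;\Z)$ itself is zero.

It remains to show that $\rho$ has image $\cS(0)$. Since
$H_2(M;\Z)\to H_2(\pi;\Z)$ is onto, each element of $\cS(0)$ comes from the
obstruction of a degree one normal map $Y\to N\times I$ rel.\ boundary. Such a
map gives $Y$ a $B$--structure, because $w_2$ is a fibre homotopy invariant.
If we make the map 3--connected, the Seifert form of $Y$ is the surgery kernel
with $\partial=0$. So the image contains $\cS(0)$.

Conversely, let $Q'$ and $B'$ belong to the zero submodule. The fibration
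$Q'\to Q$ with fibre $K(V,2)$ has a section, because $H^3(Q;V)=0$. Indeed
$H^3(\pi;V)$, $\operatorname{Ext}^1_\Lambda(P,V)$ and $H^3(K;V)$ all vanish. So
$\Omega_6(B')\to\Omega_6(B)$ is onto, and by naturality the image of $\rho$ lies
in $\cS(0)$.

\step{Proof of {\rm(b)}.}
We first show that $\rho$ vanishes on $\Omega_6(\widetilde B)$. Represent a
class by a 1--connected manifold $E$. Let $U\subset N$ be a regular
neighbourhood of a wedge of embedded spheres which represent a $\Z$--basis of
the image of $\pi_2(E)$ in $\pi_2(B)=A$. Do surgery in $(U\times I)\#E$ on
generators of the kernel of the map to $\pi_2(B)$. The result $Y_U$ is
1--connected, and $\pi_2(U)\to\pi_2(Y_U)$ is an isomorphism. Replacing
$U\times I$ by $Y_U$ in $N\times I$, we see that $\rho(E)$ is represented on
$\Lambda\otimes H_3(Y_U,U)$ by $\partial=0$ and an integer matrix. This matrix is
skew-symmetric and unimodular, hence hyperbolic, so $\rho(E)=0$.

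Since $\cS(0)$ is torsion free, $\ker\rho$ contains the whole preimage of
$H_2(\pi;\epsilon)$ in (\ref{six}). So $\ks(\ker\rho)$ maps onto $H_2(\pi;\Z/2)$.
The kernel of $H_2(Q;\Z/2)\to H_2(\pi;\Z/2)$ comes from $H_2(K;\Z/2)$. This
group is $\ks(\Omega_6(\widetilde B))$, since no differential leaves
$H_2(K;\Omega_4^{TopSpin})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The idea is to work in a small part of the 5--manifold, to which the
Proposition applies.

(a) The smooth structures on $W$ rel.\ boundary are classified up to isotopy by
$H^3(W,\partial W;\Z/2)=H_2(W;\Z/2)$, naturally for codimension zero embeddings
\cite{KS}. Let $z$ be an element of this group, and suppose that the universal
cover is not spin. Represent $z$ by an embedded closed connected surface
$\Sigma$, which we make aspherical by adding handles. Join it by an arc to a
disjoint embedded sphere on which $w_2$ is nonzero. Both normal bundles have
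rank 3 and so have nowhere zero sections. A regular neighbourhood of the union
therefore has the form $U=X\times I$, where $X$ is a smooth oriented 4--manifold
homotopy equivalent to $\Sigma\vee S^2$. The group $\pi_1(X)$ satisfies $(*)$,
the module $\pi_2(X)$ is free of rank one, and $\epsilon\neq0$. If instead
$H_2(\pi_1(W);\Z/2)=0$, we represent $z$ by a sphere and let $U=X\times I$ be its
tubular neighbourhood.

In both cases the structure given by $z$ arises by changing the structure of $U$
rel.\ boundary by a class $z'\in H_2(X;\Z/2)$. Apply part (b) of the Proposition
to $X$ with $V=0$, and note that $H_2(X;\Z/2)=H_2(Q;\Z/2)$. We find $E$ with
$\rho(E)=0$ and $\ks(E)=z'$. By the definition of $\cG$ there is a homeomorphism
$f$ of $U$ rel.\ boundary such that $E$ is bordant over $Q$ to the union of two
copies of $U\times I$, glued by $f$ on $U\times1$ and by the identity on the rest
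of the boundary. The Kirby--Siebenmann class of this union is dual to the class
in $H_2(U;\Z/2)$ of the structure pulled back by $f$. Hence that class is $z'$.
Extend $f$ over $W$ by the identity. It pulls the given structure back to the
one classified by $z$, which proves (a).

(b) Let $X$ be the boundary connected sum of $S^1\times D^3$ and the complement
of an open disc in $\CP^2$, and put $U=X\times I$. Apply part (a) of the
Proposition to $X$ with $V=0$, and write $Q_X$ and $B_X$ for the associated
spaces. The only complement of $\Z$ in $\Omega_5(B_X)=\Z\oplus\Z/2$ is the second
summand. So there is a topological $h$--cobordism $U'$ over $B_X$ with
$\partial U'=\partial U$ and nonzero relative Kirby--Siebenmann class.

Let $W$ be a topological $h$--cobordism from $M_0$ to $M_1$. The only obstruction
to smoothing it rel.\ boundary lies in $H_1(W;\Z/2)$ \cite{KS}. Embed $U$ in a
smooth collar of $M_0$ so that its circle represents this obstruction, using a
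sphere on which $w_2$ is nonzero. Replacing $U$ by $U'$ gives a manifold $W'$
which is smoothable rel.\ boundary.

The maps from $U$ and $U'$ to $Q_X$ are 3--connected and agree on $\partial U$.
So $W$ and $W'$ have 3--connected maps to the homotopy pushout $W\cup_UQ_X$ which
agree on $\partial W$. Hence both inclusions $M_i\to W'$ are isomorphisms on
$\pi_1$ and $\pi_2$, and $W'$ induces the same maps as $W$. By duality $W'$ is an
$h$--cobordism.

Finally, the universal covers of $U$ and $U'$ have no homology above degree 2.
So their chain complexes are both equivalent, relative to the chains of
$\partial U$, to the truncation in degree 2 of the chain complex of
$\widetilde Q_X$. The resulting equivalence between them is simple, since
$\Wh(\Z)=0$. By the sum formula $W$ and $W'$ have the same torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We take $V=D$ and $P=A/D$, and write $A_i=\pi_2(M_i)=H^2(M_i;\Lambda)$. The
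$k$--invariant of $Q$ vanishes. So there is a class $\iota\in H^2(Q;P)$ whose
pullback classifies the based maps to $Q$ inducing a given isomorphism on
$\pi_1$. We have $w=w_*\iota+u$ for some
$u\in H^2(\pi;\Z/2)=D\otimes_\Lambda\Z/2$. Since $P$ is projective,
$H^2(M_i;P)=A_i\otimes_\Lambda P$.

\step{The reference maps.}
Let $\varphi$ be an admissible isometry, and use it to identify the fundamental
groups. Put $c_0=c$ and define $c_1\colon M_1\to Q$ by
$c_1^*\iota=(\varphi\otimes1)c_0^*\iota$. Then $c_1^*=\varphi c_0^*$ holds on
$D\subset H^2(Q;\Lambda)$ and on the classes $\alpha_*\iota$ for $\alpha\in P^*$.
The images of these classes under $c_0^*$ generate $A_0$. Consequently every
$h$--cobordism over which $c_0$ and $c_1$ extend induces $\varphi$, if we base it
by the path which maps to the trivial loop in $Q$. Since $\varphi$ preserves
$\lambda$, we have $c_{1*}\varphi=c_{0*}$ on $\pi_2$. Since it preserves $\omega$,
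we have $c_1^*w=w_2(M_1)$.

\step{Existence.}
We claim that $M_0$ and $M_1$ are $B$--bordant for \emph{any} $B$--structures
over $c_0$ and $c_1$. We have $H_3(Q;\Z/2)=0$ and $H_4(Q;\Z)=\Gamma(P)_\pi$. The
latter group injects into the hermitian forms on $P^*$, as one checks for free
modules. The classes $c_{i*}[M_i]$ give the same form, so they are equal. Thus
$[M_1]-[M_0]$ has filtration 2 in the spectral sequence
$H_p(Q;\Omega_q^{TopSpin})\Rightarrow\Omega_{p+q}(B)$. Since $c_0$ is
2--connected, this difference is represented by a manifold $Z$ which maps to the
2--skeleton of a CW model of $M_0$. Let
$z\in H_2(M_0;\Omega_2^{TopSpin})=H_2(M_0;\Z/2)$ be its leading term.

The map $M_0\#Z\to M_0$ has degree one. The normal bundle of the source differs
from the pullback of that of the target by a spin bundle, which comes from the
top cell and hence from $M_0$. So we have a degree one normal map, and surgery
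makes it a 2--connected normal map $M'\to M_0$. Its Kervaire invariant along a
surface $S\subset M_0$ is $z\cdot S$, by the definition of $z$. Its surgery
obstruction in $\Z\oplus H_2(\pi;\Z/2)$ therefore consists of
$\operatorname{sign}(Z)/8$ and the image of $z$; compare \cite{D}.

The manifolds $M'$ and $M_1$ are $B$--bordant and have 2--connected maps to $B$.
So they become homeomorphic over $B$ after adding copies of $S^2\times S^2$
\cite[Theorem 2]{K1}. The kernel of $\pi_2\to P$, divided by its radical, is the
surgery kernel for $M'$ and is zero for $M_1$. Hence the surgery kernel is stably
hyperbolic. It follows that $Z$ has signature zero and that $z$ is spherical.
Then $[Z]$ comes from the group $C$ in the proof of the Proposition. It vanishes,
since also $\ks(Z)=0$. This proves the claim.

The Euler characteristics of the $M_i$ agree, because $H_2(M_i;\Z)$ is an
extension of $H_2(\pi;\Z)$ by $(A_i)_\pi$. Every element of $L_5(\Lambda)$ is the
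obstruction of a normal map over the cylinder. So (K) gives an $h$--cobordism
over $B$, and it induces $\varphi$.

\step{The group $T$.}
Let $T$ be the group of based $h$--cobordisms from $M$ to itself which induce the
identity on $\pi_1$ and $\pi_2$. It acts as stated. For $W\in T$ the induced map
on $H^2(M;P)=A\otimes_\Lambda P$ is the identity. So the map $c$ on both ends
extends over $W$, sending the base path to the trivial loop. The obstruction to
extending the $B$--structure over this map lies in
$H^2(W,\partial W;\Z/2)=H^1(\pi;\Z/2)$. The other extensions of $c$ are
parametrized by $H^2(W,\partial W;P)=H^1(\pi;P)$, and they change the obstruction
by $w_*$. As $A\to P$ splits, we obtain a homomorphism
\[
o\colon T\to H^1(\pi;\Z/2)/w_*H^1(\pi;A),
\]
whose kernel is the image of $\cH(M;B)$. It is onto, by the existence argument
applied to $\varphi=\mathrm{id}$ and two $B$--structures over $c$ which differ by
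a given element of $H^1(\pi;\Z/2)$.

If $\epsilon=0$, the Proposition gives $\cH(M;B)=(\ext D)_\pi$, and the exact
sequence follows. If $\epsilon\ne0$, consider also the homomorphism
$T\to H_1(\pi;\Z/2)$ given by $W\mapsto\ks(W\cup_\partial-N)$. Its restriction to
$\cH(M;B)$ is onto. To see this, replace $U\subset N$ by $U'$ along any loop, as
in the proof of Theorem \ref{smooth}(b). The result has a $B$--structure, because
$U\to Q$ extends over $Q_X$. The restriction factors through the image of
$\beta$, which has the same finite order as $H_1(\pi;\Z/2)$. So its kernel is
$(\ext D)_\pi$, and again the exact sequence follows.

\step{The kernel of the first map.}
If $\pi$ has one end, then $H^1(\pi;P)=0$. The based cylinder then has only one
map to $Q$ rel.\ boundary, and so at most $|H^1(N,\partial N;\Z/2)|=2$ different
$B$--structures. Thus the kernel of $\cH(M;B)\to T$ has at most two elements.

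In general $H_2(M;D)$ maps onto $H_2(\pi;D)=\Hom_\Lambda(D,D)$. Choose a preimage
$a$ of the identity. By the formula of Theorem \ref{main} with coefficients in
$D$, the $h$--cobordism given by $\sum h(u_i,v_i)$ changes $a$ by
$\pm\sum(u_i\otimes v_i-v_i\otimes u_i)$. The group $(D\otimes D)_\pi$ injects
into $H_2(M;D)$, since $H_3(\pi;D)=0$ and $D$ is a summand of $A$. So our kernel
is contained in that of $(\ext D)_\pi\to(D\otimes D)_\pi$, which is annihilated
by 2.

\step{The smooth case.}
Let the $M_i$ be smooth and $\epsilon\ne0$. Theorem \ref{smooth}(b) realizes every
admissible isometry smoothly. By Theorem \ref{smooth}(a) the smooth group injects
into $T$; the homeomorphism in its proof is supported in $U$, which can be chosen
disjoint from the base path. The image consists of the smoothable elements, and
these form the kernel of $T\to H_1(\pi;\Z/2)$.
\end{proof}

We close with two remarks. The first is about pseudo-isotopy. Two automorphisms
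of $M$ are pseudo-isotopic exactly if their mapping cylinders are isomorphic
rel.\ boundary. So if $M$ is smooth and its universal cover is not spin, Theorem
\ref{smooth}(a) shows that topologically pseudo-isotopic diffeomorphisms are
smoothly pseudo-isotopic, whatever the fundamental group. By Theorem
\ref{smooth}(b), every smooth manifold homeomorphic to such an $M$ is smoothly
$s$--cobordant to it. If $\pi$ satisfies $(*)$ and is good in the sense of
\cite{FQ}, as $\Z^2$ is, then every topological $h$--cobordism is a mapping
cylinder. In that case Theorem \ref{two} describes the based pseudo-isotopy
classes of orientation preserving homeomorphisms.

The second remark is about what we have not determined. For a general group we
have not computed $\rho$ or the image of $\beta$; the latter is governed by the
odd-dimensional obstruction of \cite{K1}. In Theorem \ref{two} we have only
bounded the kernel of the first map when $(\ext D)_\pi\neq0$. If the universal
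cover is spin, the proof of Theorem \ref{smooth}(a) shows that spherical classes
do not change the diffeomorphism type. A topological $h$--cobordism therefore has
at most $|H_2(\pi;\Z/2)|$ smooth structures up to diffeomorphism rel.\ boundary.
By \cite{OPR} there can be more than one, and we do not know the exact number.

\end{document}
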